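# PATH INTEGRALS FOR DISTRIBUTION POTENTIALS OVER $p$-ADIC SPACES AND ABELIAN GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varadarajan expressed the imaginary time propagator of a $p$-adic Schrödinger operator $\Delta+V$ as an integral over Skorokhod space, assuming that $V$ is a nonnegative function and that the operator is essentially self-adjoint. We show that, for an arbitrary real distribution $V$, the path integral exists and defines a bounded operator if and only if $\Delta+V$ is bounded below on test functions, and that it then equals the propagator. This holds for every symmetric Lévy process on every second countable locally compact abelian group, hence also over the reals and the adeles. Over nonarchimedean fields we also treat Hamiltonians that are only locally bounded below, in imaginary and in real time.

**AMS subject classification (2020):** 81S40, 47D08, 11S80, 60B15.

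## 1. Introduction

Varadarajan$^{1}$ constructed path measures for the operators $\Delta$ with symbol $|\xi|^b$ on a vector space $W$ over a nonarchimedean division ring. He deduced a Feynman–Kac formula for $\Delta+V$ when $V\ge0$ and the sum is essentially self-adjoint. The main result of this letter, Theorem 5.1, replaces these hypotheses by a necessary and sufficient one. Let $V$ be any real *distribution*. If the form of $\Delta+V$ is bounded below on test functions, then the integrals of the mollified potentials along a path converge in measure to a finite action $A_t$, independent of the mollifiers, and
$$e^{-tH_V}g(x)=\int e^{-A_t(\omega)}g(\omega(t))\,dP_x(\omega).$$
Here $H_V$ is the self-adjoint operator canonically attached to the form. Conversely, if the mollified path integrals converge to a bounded operator for a single $t>0$, the form is bounded below. The proof works on all second countable locally compact abelian groups. On $W$ we go further (Theorem 6.3). A local lower bound suffices for a real time formula. It also suffices for the imaginary time formula on compactly supported data, if it deteriorates like $o(\log R)$ on the ball of radius $R$.

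Feynman–Kac formulas over local fields and adeles have also been given by Kochubei$^{2}$, by Digernes, Varadarajan and Weisbart$^{3}$, and by Weisbart$^{4}$, for potentials that are functions. Singular functions and measures are covered by the perturbation theory of positive semigroups and Dirichlet forms$^{5}$. On discrete spaces, Güneysu, Keller and Schmidt$^{6}$ showed that a lower bound for the form is enough. The work closest to ours concerns additive functionals of zero energy$^{7}$. For $V=\Delta u$, with $u$ in the domain of the Dirichlet form, Chen, Ma and Sun$^{8}$ proved that the Feynman–Kac semigroup is strongly continuous exactly when the form is bounded below. Chen, Fitzsimmons, Kuwae and Zhang$^{9}$ obtained such a criterion for products of Girsanov, reversed Girsanov and Feynman–Kac functionals. Those theorems allow more general processes than ours, but they start from a given functional, and so from a potential of prescribed structure. We assume no decomposition, regularity, relative bound or closability, and the existence of the functional is part of the conclusion. We know of no earlier theorem in this generality, even for Brownian motion.

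The method is to freeze the shape of the path and regard the action as a distribution in the starting point. This is the averaging operator used in the theory of regularization by noise$^{10}$. We show that a lower bound for the form forces this distribution to be a measure with nonnegative singular part. Jensen's inequality then gives uniform integrability of the Feynman–Kac weights, although they are not monotone and no bound on a higher moment is assumed. On the operator side we use Simon's regular part of a form$^{11}$ and a simple case of Mosco convergence$^{12}$.

## 2. Distributions and paths on abelian groups

Let $G$ be a second countable locally compact abelian group with Haar measure $dx$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(G)$, and $\tau_hg(x)=g(x-h)$. Let $\mathcal D=\mathcal D(G)$ be Bruhat's space of test functions$^{13}$. Its elements are the pullbacks of $C_c^\infty$ functions on Lie quotients $G/K$ with $K$ compact. Thus $\mathcal D(\mathbf R^d)=C_c^\infty(\mathbf R^d)$, and for totally disconnected $G$ we get the locally constant functions of compact support.

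We need only the following standard facts. The space $\mathcal D$ is a translation invariant algebra containing cutoff functions. Distributions can be multiplied by test functions, and positive distributions are Radon measures. If $S$ is a distribution and $g\in\mathcal D$, then $h\mapsto\langle S,\tau_hg\rangle$ is continuous. If $\nu$ is a finite measure of compact support, then $\nu*g\in\mathcal D$ and
$$\langle S,\nu*g\rangle=\int\langle S,\tau_hg\rangle\,d\nu(h).\tag{1}$$

An *approximate identity* is a sequence of even functions $\rho_N\ge0$ in $\mathcal D$, of integral $1$, whose supports shrink to $0$. The mollification $S_N(x)=\langle S,\tau_x\rho_N\rangle$ is a continuous function, and by (1)
$$\int S_N\,g\,dx=\int\rho_N(h)\langle S,\tau_hg\rangle\,dh\longrightarrow\langle S,g\rangle\qquad(g\in\mathcal D).\tag{2}$$

Fix a weakly continuous convolution semigroup $(\mu_t)$ of symmetric probability measures on $G$, with $\mu_0=\delta_0$. Define $\Delta\ge0$ by $e^{-t\Delta}g=\mu_t*g$. Then $\hat\mu_t=e^{-t\psi}$, where $\psi\ge0$ is continuous and $\sqrt\psi$ is subadditive$^{14}$. The form of $\Delta$ is
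$$\mathcal E(u)=\int\psi|\hat u|^2d\xi=\lim_{t\to0}\frac1{2t}\int\|\tau_hu-u\|^2d\mu_t(h).\tag{3}$$
It is finite on $\mathcal D$. Indeed, for $g\in\mathcal D$ the transform $\hat g$ is supported and rapidly decreasing on a subgroup $\mathbf R^j\times\mathbf Z^k\times(\text{compact})$, on which $\psi$ grows at most quadratically.

Let $P_x$ be the law of the associated Lévy process started at $x$, on the Skorokhod space $\Omega=D([0,\infty):G)$. Every path has relatively compact range on $[0,t]$. Put
$$M=\int P_x\,dx .$$
The map $(x,\omega)\mapsto x+\omega$ identifies $dx\,dP_0$ with $M$. The measure $M$ is invariant under translations and time shifts, and under it each $\omega(s)$ is distributed according to Haar measure.

The principal example is that of Varadarajan$^{1}$, from which we quote the following facts. Let $W$ be a normed vector space of dimension $n$ over a nonarchimedean locally compact division ring whose residue field has $q$ elements. A nontrivial additive character $\chi$ identifies $W^*$ with the dual group. The nonzero values of the dual norm form an increasing sequence $(a_r)_{r\in\mathbf Z}$, with $q^{1/m}\le a_{r+1}/a_r\le q$ for some $m\ge1$. The ball $\{|\xi|\le a\}$ has measure comparable to $a^n$. For every $b>0$ one may take $\psi(\xi)=|\xi|^b$. Then $\mu_t$ has a continuous density $f_t>0$, and there are measures $P^t_{x,y}$ for the process conditioned to go from $x$ to $y$ in time $t$.

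Let $L_r\subset W$ be the annihilator of $\{|\xi|\le a_r\}$. The $L_r$ are compact open subgroups, of measure comparable to $a_r^{-n}$, which decrease to $0$ and have union $W$. The *standard* approximate identity on $W$ is $\rho_N=1_{L_N}/\operatorname{meas}L_N$, $N\ge0$.

## 3. Hamiltonians over $G$

For a real distribution $V$ put
$$Q_V(g)=\mathcal E(g)+\langle V,|g|^2\rangle\quad(g\in\mathcal D),\qquad \lambda(V)=\inf_{\|g\|=1}Q_V(g).$$
We call $V$ *semibounded* if $\lambda(V)>-\infty$.

Let $Q$ be any quadratic form that is bounded below on a dense subspace $\mathcal D$ of a Hilbert space. Its lower semicontinuous envelope
$$\bar Q(u)=\inf\{\liminf Q(g_j): g_j\in\mathcal D,\ g_j\to u\}$$
is a closed form, namely the closure of the largest closable form below $Q$ (see$^{11,12}$). We call the self-adjoint operator $H$ of $\bar Q$ *the operator of* $Q$. The bottom of its spectrum is the lower bound of $Q$. If $Q\ge0$ and $\alpha>0$, then
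$$((H+\alpha)^{-1}f,f)=\sup_{g\in\mathcal D}\{2\operatorname{Re}(f,g)-Q(g)-\alpha\|g\|^2\}.\tag{1}$$
This is the usual variational formula for $\bar Q$, since passing to the envelope does not change the supremum.

For semibounded $V$ let $H_V$ be the operator of $Q_V$. If $V\in L^2_{\rm loc}$, it is the Friedrichs extension of $\Delta+V$ on $\mathcal D$. In particular it is the closure of $\Delta+V$ when that operator is essentially self-adjoint.

We write $H_N\to H$ for strong resolvent convergence. It implies that $\phi(H_N)\to\phi(H)$ strongly for all bounded continuous $\phi$.

LEMMA 1. *Let $Q,Q_N\ge0$ be forms on $\mathcal D$, with operators $H,H_N$, such that $Q_N(g)\to Q(g)$ for all $g\in\mathcal D$. Suppose there are self-adjoint contractions $R_N$, preserving $\mathcal D$ and tending strongly to $I$, such that $Q(R_Ng)\le Q_N(g)$. Then $H_N\to H$.*

*Proof.* By (1), $\liminf((H_N+\alpha)^{-1}f,f)\ge((H+\alpha)^{-1}f,f)$. Also
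$$2\operatorname{Re}(R_Nf,g)-Q_N(g)-\alpha\|g\|^2\le2\operatorname{Re}(f,R_Ng)-Q(R_Ng)-\alpha\|R_Ng\|^2,$$
so that $((H_N+\alpha)^{-1}R_Nf,R_Nf)\le((H+\alpha)^{-1}f,f)$. Since $R_Nf\to f$, it follows that $(H_N+\alpha)^{-1}\to(H+\alpha)^{-1}$ weakly for each $\alpha>0$.

The functions $(s+\alpha)^{-1}$ span a dense subspace of $C_0[0,\infty)$. Hence $\phi(H_N)\to\phi(H)$ weakly for all $\phi$ in that space. Applying this to $|\phi|^2$ as well, we get strong convergence. ∎

LEMMA 2. *If $V$ is semibounded, then for every approximate identity $\lambda(V_N)\ge\lambda(V)$ and $H_{V_N}\to H_V$.*

*Proof.* Adding a constant, we may assume $\lambda(V)=0$. By (2.2) and the translation invariance of $\mathcal E$,
$$Q_{V_N}(g)=\int\rho_N(h)Q_V(\tau_hg)\,dh\ge0,\qquad Q_{V_N}(g)\to Q_V(g).$$
Let $u=\rho_N*g$. Apply (2.1) to the distribution $\bar uV$, and then the Schwarz inequality to the nonnegative form $Q_V$:
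$$Q_V(u)=\int\rho_N(h)Q_V(\tau_hg,u)\,dh\le Q_{V_N}(g)^{1/2}Q_V(u)^{1/2}.$$
Thus Lemma 1 applies with $R_Ng=\rho_N*g$. ∎

The next lemma is essentially known$^{5,15}$. For a continuous real function $U$ and $g\ge0$ put
$$T^U_tg(x)=\int\exp\Big(-\int_0^tU(\omega(s))\,ds\Big)g(\omega(t))\,dP_x(\omega).$$
Let $\|T_t^U\|\le\infty$ be the supremum of $(T_t^Ug,h)$ over nonnegative unit vectors $g,h$.

LEMMA 3. *We have $\|T^U_t\|=e^{-t\lambda(U)}$. If this number is finite, then $T^U_t=e^{-tH_U}$.*

*Proof.* First let $U\ge0$. Let $H'$ be the operator of the closed form $Q'(u)=\mathcal E(u)+\int U|u|^2$ on its maximal domain. The classical argument$^{15}$ gives $T_t^U=e^{-tH'}$: one applies Trotter's formula to $\min(U,m)$, and lets $m\to\infty$ by monotone convergence of forms. We must show that $\mathcal D$ is a core for $Q'$.

The functions $u=(H'+1)^{-1}f$ with $0\le f\in C_c(G)$ span a core. They satisfy
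$$0\le u\le\int_0^\infty e^{-s}\mu_s*f\,ds\in C_0(G).$$
So $u_\varepsilon=(u-\varepsilon)^+$ is bounded and has compact support. We have $u_\varepsilon\to u$ in $L^2$, and $Q'(u_\varepsilon)\le Q'(u)$ by (2.3). Hence $u_\varepsilon\to u$ in the form norm. The test functions $\rho_N*u_\varepsilon$ tend to $u_\varepsilon$ in the form norm, by Plancherel's theorem and the local boundedness of $U$. Thus $H'=H_U$, and the lemma holds whenever $U$ is bounded below.

In general put $U^{(m)}=\max(U,-m)$. The forms $Q_{U^{(m)}}$ decrease to $Q_U$ on $\mathcal D$, so $\lambda(U^{(m)})\downarrow\lambda(U)$. The operators $T_t^{U^{(m)}}$ increase to $T_t^U$ on nonnegative functions. This gives the formula for the norm. If $\lambda(U)>-\infty$, Lemma 1 with $R_N=I$, applied after adding a constant, gives $H_{U^{(m)}}\to H_U$. Hence $T^U_t=e^{-tH_U}$. ∎

## 4. The action $A_t$

The following lemma, which involves no probability, is the key to the construction. Radon measures are real and locally finite. The *density* of such a measure means the density of its absolutely continuous part.

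LEMMA 1. *Let $S$ be a real distribution.*

*(a) Suppose that, for some approximate identity, $\liminf_N\int_Ce^{-S_N}dx<\infty$ for every compact $C$. Then $S$ is a Radon measure with nonnegative singular part.*

*(b) Let $S$ be a Radon measure with density $a$ and singular part $\sigma\ge0$. Then, for every approximate identity, $S_N\to a$ in measure on compact sets, and $e^{-S_N}\le\rho_N*e^{-a}$.*

*Proof.* (a) Let $O$ be open and relatively compact. Since $(S_N^-)^2\le2e^{-S_N}$, a subsequence of the negative parts $S_N^-$ converges weakly in $L^2(O)$ to some $w$. Along this subsequence $S_N^+\to S+w$ as distributions on $O$. So $S+w$ is a positive measure on $O$, and $S$ differs from it by an integrable function.

(b) We have $\rho_N*a\to a$ in $L^1_{\rm loc}$. To show that $\rho_N*\sigma\to0$ in measure on a compact set, we may assume $\sigma$ finite. Given $\varepsilon>0$, choose a compact Haar null set $Z$ with $\sigma(G\setminus Z)<\varepsilon$. The function $\rho_N*(1_Z\sigma)$ vanishes outside $Z+\operatorname{supp}\rho_N$, a set whose measure tends to $0$. The rest of $\rho_N*\sigma$ has integral less than $\varepsilon$. This proves the convergence. Finally $S_N\ge\rho_N*a$ because $\sigma\ge0$, and Jensen's inequality gives the last assertion. ∎

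Let $V$ be a real distribution and $t>0$. For a path $\omega$ define the distribution $V_{t,\omega}$ by
$$\langle V_{t,\omega},g\rangle=\int_0^t\langle V,\tau_{\omega(s)}g\rangle\,ds .$$
It is the convolution of $V$ with the reflected occupation measure of the path. If $V\in L^1_{\rm loc}$, then by Fubini's theorem it is the locally integrable function $x\mapsto\int_0^tV(x+\omega(s))ds$. In all cases
$$(V_{t,\omega})_N(x)=A_t^N(x+\omega),\qquad\text{where}\quad A^N_t(\omega)=\int_0^tV_N(\omega(s))\,ds.\tag{1}$$

We say that $V$ *has an action at time* $t$ if, for $P_0$-almost every $\omega$, the distribution $V_{t,\omega}$ is a Radon measure with nonnegative singular part. For compact $C$ let $\Omega_C=\{\omega:\omega(0),\omega(t)\in C\}$.

LEMMA 2. *Suppose $V$ has an action at time $t$. There is a real measurable function $A_t$ of $\omega|_{[0,t]}$, unique up to $M$-null sets, such that $x\mapsto A_t(x+\omega)$ is the density of $V_{t,\omega}$ for $P_0$-almost every $\omega$. For every approximate identity, $A^N_t\to A_t$ in $M$-measure on each set $\{\omega(0)\in C\}$, and*
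$$e^{-A^N_t(\omega)}\le\int\rho_N(z)\,e^{-A_t(\omega-z)}dz\qquad M\text{-a.e.}\tag{2}$$
*If $e^{-A_t}$ is integrable on every $\Omega_C$, then $e^{-A^N_t}\to e^{-A_t}$ in $L^1(\Omega_C,M)$ for every $C$.*

*Proof.* By (1), Lemma 1(b) and bounded convergence,
$$\int dP_0(\omega)\int_C\min\{1,|A^N_t-A^{N'}_t|(x+\omega)\}\,dx\to0\qquad(N,N'\to\infty).$$
So $A_t^N$ has a finite measurable limit $A_t$ in the stated sense. A subsequence converges $M$-almost everywhere, and Fubini's theorem identifies $A_t(\cdot+\omega)$ with the density of $V_{t,\omega}$. This property determines $A_t$, which is therefore independent of the approximate identity. Inequality (2) is the inequality of Lemma 1(b).

For the last assertion choose a compact $C'$ containing all the sets $C-\operatorname{supp}\rho_N$. Put $F=1_{\Omega_{C'}}e^{-A_t}\in L^1(dx\,dP_0)$. By (2), on $\Omega_C$ we have
$$0\le e^{-A^N_t}\le\rho_N*F,$$
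the convolution being in the variable $x$. The right side converges in $L^1$. Hence the functions $e^{-A_t^N}$ are uniformly integrable on $\Omega_C$, and their convergence in measure implies convergence in $L^1$. ∎

## 5. The propagators $e^{-tH_V}$

THEOREM 1. *Let $V$ be a real distribution on $G$ and let $t>0$. The following are equivalent.*

*(i) $V$ is semibounded.*

*(ii) There are an approximate identity and a constant $c$ such that, for all nonnegative $g,h\in\mathcal D$,*
$$\liminf_{N\to\infty}\int e^{-A^N_t(\omega)}g(\omega(t))h(\omega(0))\,dM(\omega)\le c\,\|g\|\,\|h\|.$$

*(iii) $V$ has an action at time $t$, and the formula*
$$T_tg(x)=\int e^{-A_t(\omega)}g(\omega(t))\,dP_x(\omega)\tag{1}$$
*defines a bounded operator on $L^2(G)$.*

*If these conditions hold for one $t$, they hold for all, and*
$$e^{-tH_V}=T_t .$$
*Moreover, for every approximate identity the measures $e^{-A^N_t}M$ converge to $e^{-A_t}M$ in total variation on each $\Omega_C$. For all $s,t>0$ we have $A_{t+s}(\omega)=A_t(\omega)+A_s(\omega(t+\cdot))$ almost everywhere. If $V\in L^1_{\rm loc}$, then $A_t=\int_0^tV(\omega(s))ds$ almost everywhere.*

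*Proof.* (i)⇒(ii). The integral in (ii) is $(T_t^{V_N}g,h)$. By Lemmas 3.2 and 3.3 we may take $c=e^{-t\lambda(V)}$.

(ii)⇒(iii). Choose a sequence of nonnegative $\eta_j\in\mathcal D$ such that on each compact set some $\eta_j$ equals $1$. Take $g=h=\eta_j$ and apply Fatou's lemma with respect to $P_0$. For $P_0$-almost every $\omega$ we obtain
$$\liminf_N\int\eta_j(x)\,\eta_j(x+\omega(t))\,e^{-A^N_t(x+\omega)}dx<\infty\qquad\text{for all }j .$$
Given such an $\omega$ and a compact $C$, choose $j$ with $\eta_j=1$ on $C\cup(C+\omega(t))$. By (4.1), the distribution $V_{t,\omega}$ satisfies the hypothesis of Lemma 4.1(a). So $V$ has an action at time $t$.

Fatou's lemma for convergence in measure now gives $(T_tg,h)\le c\|g\|\|h\|$ for nonnegative $g,h\in\mathcal D$. Every nonnegative function in $L^2$ is a limit of nonnegative test functions, in norm and almost everywhere. Since $\omega(0)$ and $\omega(t)$ have Haar distribution, another use of Fatou's lemma extends the bound to all nonnegative $g,h\in L^2$. Thus $T_t$ is bounded.

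(iii)⇒(i). By (4.2) and the translation invariance of $M$, for nonnegative $g,h\in L^2$ we have
$$(T_t^{V_N}g,h)\le\int\rho_N(z)\,(T_t\tau_{-z}g,\tau_{-z}h)\,dz\le\|T_t\|\,\|g\|\,\|h\| .$$
Lemma 3.3 gives $\lambda(V_N)\ge-t^{-1}\log\|T_t\|$. Since $Q_{V_N}(g)\to Q_V(g)$ on $\mathcal D$, the same bound holds for $\lambda(V)$.

Now assume these conditions. The first does not involve $t$. The integral of $e^{-A_t}$ over $\Omega_C$ is $(T_t1_C,1_C)<\infty$, so Lemma 4.2 gives the convergence in total variation. Together with Lemmas 3.2 and 3.3 this shows that, for $g,h\in\mathcal D$,
$$(T_tg,h)=\lim(T^{V_N}_tg,h)=\lim(e^{-tH_{V_N}}g,h)=(e^{-tH_V}g,h).$$

The additivity relation holds for $A^N$. It passes to the limit along a subsequence on which $A^N_t,A^N_s,A^N_{t+s}$ converge almost everywhere, because time shifts preserve $M$. The last assertion follows from the description of $V_{t,\omega}$ for $V\in L^1_{\rm loc}$ in §4. ∎

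COROLLARY 2. *Let $V$ be a semibounded distribution on $W$. Then $e^{-tH_V}$ is an integral operator. Its kernel is finite and strictly positive almost everywhere, and is given by*
$$K_t(x,y)=f_t(x-y)\int e^{-A_t(\omega)}\,dP^t_{x,y}(\omega).$$
*For the standard approximate identity and almost all $(x,y)$, we have $A^N_t\to A_t$ almost surely with respect to $P^t_{x,y}$, and $e^{-A^N_t}\to e^{-A_t}$ in $L^1(P^t_{x,y})$.*

*Proof.* On paths restricted to $[0,t]$ we have $M=\iint P^t_{x,y}f_t(x-y)\,dx\,dy$. So the formula restates Theorem 1. The kernel is positive because $A_t$ is finite, and locally integrable because $T_t$ is bounded.

By the martingale convergence theorem, the averages of a Radon measure over the cosets of $L_N$ converge almost everywhere to its density. Hence $A^N_t\to A_t$ holds $M$-almost everywhere, by (4.1). Let $K^N_t$ be the kernel formed with $A^N_t$. Integrating (4.2) gives
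$$K^N_t(x,y)\le\int\rho_N(z)K_t(x-z,y-z)\,dz\qquad\text{a.e.}$$
The right side tends to $K_t(x,y)$ almost everywhere, by the same theorem applied to the functions $x\mapsto K_t(x,x+w)$. With Fatou's lemma this gives $K_t^N\to K_t$ almost everywhere. Scheffé's lemma finishes the proof. ∎

If $V\ge0$ and $\Delta+V$ is essentially self-adjoint on $\mathcal D$, Corollary 2 is Varadarajan's formula.

## 6. Locally semibounded Hamiltonians over $W$

In the lemmas and theorem of this section $G=W$, $\psi=|\xi|^b$, and the approximate identity is the standard one. Let $\Pi_r$ denote averaging over the cosets of $L_r$. It is the Fourier multiplier by the characteristic function of $\{|\xi|\le a_r\}$. We therefore have the familiar hierarchical representation$^{16}$
$$\Delta=\sum_{r\in\mathbf Z}\gamma_r(I-\Pi_r),\qquad\gamma_r=a_{r+1}^b-a_r^b .\tag{1}$$
The numbers $\gamma_r$ are comparable to $a_r^b$. Write $\Delta=\Delta'+\Delta''$, where $\Delta'$ is the sum over $r\ge0$. Then $\Delta''$ is bounded, and $\Delta'$ commutes with multiplication by $1_B$ for each coset $B$ of $L_0$. For $k\ge0$ let $\Lambda_k=L_{-k}$, and let $1_k$ be its characteristic function.

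We call a real distribution $V$ *locally semibounded* if $Q_V$ is bounded below on each $\mathcal D(\Lambda_k)$. Here is a sufficient condition.

LEMMA 1. *Let $\Lambda$ be $W$ or one of the $\Lambda_k$, and put $d_r=\sup_\Lambda|V_{r+1}-V_r|$. For $s\ge0$ and $g\in\mathcal D(\Lambda)$ with $\|g\|=1$,*
$$Q_V(g)\ge\inf_\Lambda V_s-\sum_{r\ge s}d_r^2/\gamma_r .$$

*Proof.* We have
$$\langle V,|g|^2\rangle=\int V_s|g|^2+\sum_{r\ge s}\int(V_{r+1}-V_r)|g|^2,$$
with only finitely many nonzero terms. Since $\Pi_r(V_{r+1}-V_r)=0$, we may replace $|g|^2$ by $|g|^2-|\Pi_rg|^2$ in the $r$th term. The modulus of that term is then at most
$$2d_r\|g-\Pi_rg\|\le\gamma_r\|g-\Pi_rg\|^2+d_r^2/\gamma_r .$$
Now sum over $r$ and use (1). ∎

Let $V$ be locally semibounded. The form $Q_V(g)-(\Delta''g,g)$ is the direct sum of its restrictions to the spaces $\mathcal D(B)$, and each restriction is bounded below. Let $H'_{V,B}$ be the operators of these restrictions, and define the self-adjoint operator
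$$H_V=\bigoplus_BH'_{V,B}+\Delta''.\tag{2}$$
For semibounded $V$ this agrees with §3. Indeed, the supremum in (3.1) splits over a direct sum, and taking the envelope commutes with adding a bounded form. For the same reason, the operator of $Q_V|\mathcal D(\Lambda_k)$ in $L^2(\Lambda_k)$ is
$$H_k=\bigoplus_{B\subset\Lambda_k}H'_{V,B}+1_k\Delta''1_k .$$
Put $\varepsilon_k=\max(0,-\inf\operatorname{spec}H_k)$. This sequence is nondecreasing.

Strong resolvent convergence is preserved by direct sums. By the Neumann series for the resolvent, it is also preserved on adding bounded self-adjoint operators that converge strongly. Thus $\bigoplus_BH'_{V,B}+1_k\Delta''1_k\to H_V$, and so
$$\phi(H_k)1_k\to\phi(H_V)\quad\text{strongly, for bounded continuous }\phi.\tag{3}$$
In particular $H_V$ does not depend on where the sum (1) is split.

LEMMA 2. *If $V$ is locally semibounded, then $A^N_t$ converges $M$-almost everywhere to a finite limit $A_t$, and for $g\in L^2(W)$*
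$$e^{-tH_k}1_kg(x)=\int_{\{\omega([0,t])\subset\Lambda_k\}}e^{-A_t(\omega)}g(\omega(t))\,dP_x(\omega).$$

*Proof.* The direct sum decomposition shows that $1_kV$ is semibounded. Its mollifications are $1_kV_N$. By Corollary 5.2, $A^N_t$ converges almost everywhere on the set of paths staying in $\Lambda_k$ up to time $t$. These sets exhaust $\Omega$.

Apply Theorem 5.1 to $1_kV+j(1-1_k)$ and let $j\to\infty$. By (2), the closed forms increase to the form of $H_k$, extended by $+\infty$ off $L^2(\Lambda_k)$. By the monotone convergence theorem for forms, whose limit need not be densely defined$^{11}$, the semigroups converge strongly to $e^{-tH_k}1_k$.

The action of this potential is that of $1_kV$ plus $j$ times the time spent outside $\Lambda_k$. Paths are right continuous, and almost all are continuous at $t$. So this time vanishes, up to a null set, exactly when $\omega([0,t])\subset\Lambda_k$. Dominated convergence gives the formula. ∎

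Define $T_t$ by (5.1), with this $A_t$. Let $\nu_N(\omega)$ be the number of jumps of $\omega$ modulo $L_N$ during $[0,t]$, and put
$$\kappa_N=\sum_{r<N}\gamma_r\big(1-[L_r:L_N]^{-1}\big).$$
Part (a) below is a counterpart of Simon's formula for unbounded semigroups on $\mathbf R^d$ (see$^{17}$). Part (b) rests on the Poisson representation of Maslov and Chebotarev$^{18}$. For earlier Feynman formulas with the Vladimirov operator see Smolyanov and Shamarov$^{19}$.

THEOREM 3. *Let $V$ be a locally semibounded distribution on $W$, let $g\in L^2(W)$, and let $t>0$.*

*(a) If $T_t|g|\in L^2$, then $g$ is in the domain of $e^{-tH_V}$ and $e^{-tH_V}g=T_tg$. If $\varepsilon_k=o(k)$, this applies to all compactly supported $g$ and all $t>0$.*

*(b) With no condition at infinity, and with convergence in $L^2(W)$,*
$$e^{-itH_V}g(x)=\lim_{N\to\infty}e^{(1-i)\kappa_Nt}\int i^{\,\nu_N(\omega)}e^{-iA^N_t(\omega)}\,\Pi_Ng(\omega(t))\,dP_x(\omega).$$

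*Proof.* (a) Put $u_k=e^{-tH_k}1_kg$. By Lemma 2, $|u_k|\le T_t|g|$ and $u_k\to T_tg$ almost everywhere, hence in $L^2$. For $\phi\in C_c(\mathbf R)$ put $\phi_t(s)=\phi(s)e^{-ts}$. Then $\phi(H_k)u_k=\phi_t(H_k)1_kg$, and (3) gives
$$\phi(H_V)T_tg=\phi_t(H_V)g .$$
Let $0\le\phi\uparrow1$. The spectral theorem gives the first assertion.

For the second we may take $g\ge0$, supported in some $\Lambda_j$. Then $u_k\uparrow T_tg$. Every $u$ in the domain of $H_k$ lies in that of $H_{k+1}$, and
$$H_{k+1}u-H_ku=-(1_{k+1}-1_k)\sum_{r<-k}\gamma_r\Pi_ru .$$
This vector has norm at most $a_{-k}^b\|u\|$. For $k\ge j$, Duhamel's formula therefore gives
$$\|u_{k+1}-u_k\|\le t\,a_{-k}^b\,e^{t\varepsilon_{k+1}}\|g\| .$$
Since $a_{-k}$ decreases geometrically and $\varepsilon_k=o(k)$, these bounds are summable. Hence $T_tg\in L^2$.

(b) Translations by $L_N$ preserve each coset $B$, so the proof of Lemma 3.2 gives $H'_{V_N,B}\to H'_{V,B}$. Hence $H_{V_N}\to H_V$, and $e^{-itH_{V_N}}\Pi_Ng\to e^{-itH_V}g$.

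The range of $\Pi_N$, which we identify with $\ell^2(W/L_N)$, reduces $H_{V_N}$. By (1), $\Delta$ acts there as $\kappa_N(I-J)$, where $J$ is a symmetric stochastic matrix with zero diagonal. So the process modulo $L_N$ jumps at rate $\kappa_N$ with transition matrix $J$. On this space the norm convergent Dyson series for $H_{V_N}=V_N+\kappa_N-\kappa_NJ$ reads
$$e^{-itH_{V_N}}=e^{-it\kappa_N}\sum_{j\ge0}(i\kappa_N)^j\int_{0<s_1<\dots<s_j<t}e^{-is_1V_N}Je^{-i(s_2-s_1)V_N}\cdots Je^{-i(t-s_j)V_N}\,ds .$$
Apply the $j$th integral to the bounded function $\Pi_Ng$, evaluate at $x$, and multiply by $\kappa_N^je^{-\kappa_Nt}$. The result is
$$\int_{\{\nu_N=j\}}e^{-iA^N_t}\,\Pi_Ng(\omega(t))\,dP_x .$$
Summing over $j$ shows that the $N$th expression in (b) is $e^{-itH_{V_N}}\Pi_Ng(x)$. ∎

**Lacunary potentials.** Let $q$ be odd and normalize $\operatorname{meas}L_0=1$. For $r\ge1$ choose $\xi_r$ with $|\xi_r|=a_r$, and put $e_r(x)=\chi(x\xi_r)$. Any real sequence $(v_r)$ defines a distribution
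$$V=\sum_{r\ge1}v_r(e_r+\bar e_r).$$
*The conditions of Theorem 5.1 hold for $V$ if and only if $\sum v_r^2a_r^{-b}<\infty$.*

Sufficiency follows from Lemma 1, since $V_0=0$ and $d_r\le2|v_{r+1}|$. For necessity take $g=1_{L_0}(1-\sum z_re_r)$, a finite sum with real coefficients. The functions $1_{L_0}e_r$ are orthonormal eigenfunctions of $\Delta$ with eigenvalues $a_r^b$. Since $|2\xi_r|=a_r$, no product of three factors $e_r^{\pm1}$ is trivial on $L_0$. Hence
$$\|g\|^2=1+\sum z_r^2,\qquad Q_V(g)=\mathcal E(1_{L_0})+\sum(a_r^bz_r^2-2v_rz_r).$$
If $\lambda(V)\ge-c$ with $c\ge0$, the choice $z_r=v_r/(a_r^b+c)$ gives $\sum v_r^2/(a_r^b+c)\le c+\mathcal E(1_{L_0})$.

For example, $v_r=a_r^{b/2}/r$ is allowed. This $V$ is not a measure on any ball $B$, because $\langle V,1_B\bar e_r\rangle=v_r\operatorname{meas}B$ for large $r$, and this is unbounded.

**White noise.** Let $V$ be Gaussian white noise on $W$, and let $b>n$. Almost surely $V$ is not semibounded, since the values $\langle V,1_B\rangle$ on the cosets of $L_0$ are independent and identically distributed Gaussians. On $\Lambda_k$ the function $V_r$ takes $O(q^{n(r+k)})$ values, each Gaussian with variance $O(a_r^n)$. By the Borel–Cantelli lemma there is almost surely a constant $c$ such that
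$$\sup_{\Lambda_k}V_r^2\le c\,(1+r+k)\,a_r^n\qquad(r,k\ge0).$$
Lemma 1 then gives, for all $s,k\ge0$,
$$\varepsilon_k\le c'\big\{(1+s+k)^{1/2}a_s^{n/2}+(1+s+k)\,a_s^{n-b}\big\}.$$
Divide by $k$, let $k\to\infty$, and then let $s\to\infty$. This gives $\varepsilon_k=o(k)$. So almost surely both formulas of Theorem 3 apply to the Anderson Hamiltonian on the whole of $W$.

**Euclidean case.** Take $G=\mathbf R^d$ and $\psi=|\xi|^2$. Jaye, Maz'ya and Verbitsky$^{20}$ showed that $Q_V\ge0$ exactly when $V=\operatorname{div}F+|F|^2+\mu$, with $F$ a real vector field in $L^2_{\rm loc}$ and $\mu$ a positive Radon measure. Theorem 5.1 gives a Wiener integral for every such potential.

The example $V=c\,\delta_0$ on $\mathbf R^3$ shows why both the envelope in §3 and the sign condition in §4 are needed. Here $V_{t,\omega}$ is $c$ times the reflected occupation measure, which is almost surely singular. For $c>0$ the form is not closable, $A_t=0$, and $H_V=\Delta$. For $c<0$ we still have $A_t^N\to0$ in measure, but the singular part is negative, and $V$ is not semibounded.
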